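\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sW}{\mathsf W}
\newcommand{\sS}{\mathsf S}
\newcommand{\sH}{\mathsf H}
\newcommand{\m}{\mathfrak m}
\newcommand{\tW}{\tilde W}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\aff}{\mathrm{aff}}
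\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\GKdim}{GKdim}

\title[Pro-$p$ Iwahori-Hecke algebras are Frobenius]{Pro-$p$ Iwahori-Hecke algebras are Frobenius over a polynomial ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any connected reductive group over a nonarchimedean local field, split or not, and let $R$ be any commutative ring. We prove that the pro-$p$ Iwahori-Hecke $R$-algebra $H$ of $G$ is a free Frobenius algebra over a central polynomial ring in which some variables are inverted. The basis, the Frobenius form and the Nakayama automorphism are explicit. For noetherian $R$ we deduce that the self-injective dimension of $H$ is exactly that of $R$ plus the rank of $G$, and that $H$ is Auslander-Gorenstein if and only if $R$ is Gorenstein. The same holds for the Iwahori-Hecke algebra $H'$ and for the associated graded rings.

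We also determine exactly when $H'$ is Frobenius over its full center. Finally, we show that the Hecke algebra over a field $k$ of any finitely generated Coxeter group has self-injective dimension equal to the virtual cohomological dimension of the group over $k$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Framework}

The Hecke algebra of a Coxeter system deforms its group algebra. It has a basis $(\tau_w)$ indexed by the group, subject to braid relations and to quadratic relations which depend on parameters. When the group is finite, the Hecke algebra is a Frobenius algebra for all values of the parameters, and a Frobenius form is given by the coefficient of the longest element. An affine Weyl group has no longest element. In this article we show that there is a substitute for it once the scalars are enlarged to a polynomial subring of the center.

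We work with a connected reductive group $\mathbf G$ over a nonarchimedean local field $\mathfrak F$ of residue characteristic $p$, and put $G=\mathbf G(\mathfrak F)$. Write $d$ for the semisimple $\mathfrak F$-rank and $r$ for the dimension of the maximal split central torus, so that $d+r$ is the $\mathfrak F$-rank. An Iwahori subgroup $I'$ and its pro-$p$ Sylow subgroup $I$ give rise to Hecke algebras $H'$ and $H$ over any commutative ring $R$. The algebra $H$ is a basic tool in the mod $p$ representation theory of $G$. There the parameters vanish, and arguments which invert the $\tau_w$ are not available.

The homological study of these algebras in arbitrary characteristic is due to Ollivier and Schneider \cite[Thms.\ 0.1--0.3]{OS}. For $\mathbf G$ \emph{split} and $R$ a \emph{field}, they proved that $H$, $H'$ and their graded rings are Gorenstein of self-injective dimension at most $d+r$. For $\mathbf G$ split \emph{semisimple}, they proved that these rings are Auslander-Gorenstein, that the bound is attained for $H$ and $H'$, and that there is a duality on modules of finite length. For split $\mathbf G$ in characteristic $p$, Kozio\l\ \cite{Ko} showed under a mild condition on $p$ that simple modules of finite projective dimension have projective dimension $d+r$.

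Cautis and Ollivier \cite{CO1,CO2} went further at Iwahori level, for the affine Hecke algebra of a root datum with equal parameters. They computed its rigid dualizing complex. They deduced that, over a field, it is Frobenius over its center when the character lattice modulo the root lattice is torsion free. For the weight lattice and an invertible parameter, the latter is an earlier result of Brown, Gordon and Stroppel \cite{BGS}. As pointed out in the introduction of \cite{CO1}, the argument given there is indirect and does not describe the Frobenius form.

\subsection{Results}

In this introduction $R$ is any nonzero commutative ring, $\mathbf G$ is arbitrary, and $\cH$ is any one of the four algebras $H$, $H'$, $\gr H$, $\gr H'$. The graded rings are taken for the length filtration. The notation is explained in Section \ref{sec:Hecke}. The algebra $\cH$ is generated by elements $\tau_\omega$ of length zero and elements $\tau_s$ of length one, with $\tau_s^2=q_s\tau_{s^2}+c_s\tau_s$. As in \cite{OS}, we consider the involution $\iota_C$ given by
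\begin{equation}\label{f:iota}
 \iota_C(\tau_\omega)=\epsilon(\omega)\tau_\omega,\qquad \iota_C(\tau_s)=c_s-\tau_s ,
\end{equation}
where $\epsilon$ is the orientation character of the apartment.

\subsubsection{}
Our main result is proved in Sections \ref{sec:boxes} and \ref{sec:form}.

\begin{theo}\label{A}
The algebra $\cH$ is free of finite rank over a central subalgebra
\[
 P\cong R[y_1^{\pm1},\dots,y_r^{\pm1},z_1,\dots,z_d].
\]
There is a $P$-linear form $\theta:\cH\to P$ such that the pairing $(a,b)\mapsto\theta(ab)$ is perfect and $\theta(ab)=\theta(b\,\iota_C(a))$ for all $a,b\in\cH$.
\end{theo}

The $z_i$ are the central Bernstein elements attached to multiples $\lambda_i$ of the fundamental coweights. A basis of $\cH$ over $P$ is indexed by the elements which move the base alcove into a Weyl conjugate of the box spanned by the $\lambda_i$. Up to sign, $\theta$ is the coefficient of the translation by $w_0(\lambda_1+\dots+\lambda_d)$, where $w_0$ is the longest element of the finite Weyl group. This translation is the substitute for the longest element.

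The proof does not use the bimodule resolutions on which \cite{OS} and \cite{CO1} rest. It takes Vign\'eras's central elements \cite{V1,V2} as input and consists of two triangularity arguments in $\gr\cH$. Boxes of alcoves go back to Lusztig \cite{Lu}. Ordering the Weyl chambers by their inversion sets is the shelling idea behind the bases of Garsia and Stanton \cite{GS}; compare also \cite{St}. Triangular Gram matrices are used to produce Frobenius forms in \cite{BGS} and \cite[\S5]{OS}.

\subsubsection{}
A ring is called Gorenstein if it is noetherian and of finite self-injective dimension on both sides. Theorem \ref{A} reduces the homological algebra of $\cH$ to that of $P$. This gives the results of \cite{OS} in sharp form, with no hypothesis on $\mathbf G$ (Section \ref{sec:duality}).

\begin{theo}\phantomsection\label{B}
\begin{itemize}
\item[i.] If $R$ is noetherian, then $\cH$ is noetherian and, on either side,
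\[
 \injdim\cH=\injdim R+d+r .
\]
\item[ii.] If $R$ is noetherian, then $\cH$ is Auslander-Gorenstein if and only if $R$ is Gorenstein. If $R$ is a field, then the grade of any nonzero finitely generated module $\m$ is $d+r-\GKdim\m$.
\item[iii.] Let $\m$ be a left $\cH$-module which is finitely generated projective over $R$. Then $\Ext^i_\cH(\m,\cH)=0$ for $i\neq d+r$, and there is a natural isomorphism of right $\cH$-modules
\[
 \Ext^{d+r}_\cH(\m,\cH)\cong\Hom_R(\iota_C^*\m,R).
\]
\item[iv.] Put $\cH^e=\cH\otimes_R\cH^{\rm op}$. Then $\Ext^i_{\cH^e}(\cH,\cH^e)=0$ for $i\ne d+r$. For $i=d+r$ it is the bimodule $\cH$ with its right action twisted by $\iota_C$.
\end{itemize}
\end{theo}

\subsubsection{}
One would like to replace $P$ by the full center. In Section \ref{sec:center} we show that this is impossible in general, and we settle the question at Iwahori level. Let $X$ be the lattice of translations of the semisimple apartment induced by the Iwahori-Weyl group, and let $X^+$ be its monoid of dominant elements.

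\begin{theo}\label{C}
The following conditions are equivalent.
\begin{itemize}
\item[a.] The commutative monoid $X^+$ is free.
\item[b.] For every $R$, the algebra $H'$ is a free Frobenius algebra over its center, with Nakayama automorphism $\iota_C$.
\item[c.] For some field $R$, the algebra $H'$ is projective over its center.
\end{itemize}
\end{theo}

The hypothesis of \cite{CO1} says that $X$ is the full coweight lattice. Condition a.\ is strictly weaker, since it holds for ${\rm Sp}_{2n}$. It fails for ${\rm SL}_n$ with $n\geq3$. For the pro-$p$ algebra $H$ we only obtain a necessary condition for projectivity over the center (Corollary \ref{coro:center}).

\subsubsection{}
In Section \ref{sec:Coxeter} we show that the formula for the self-injective dimension has an analog for all Coxeter groups, whose Hecke algebras need not be noetherian.

\begin{theo}\label{D}
Let $(\sW,\sS)$ be a Coxeter system with $\sS$ finite, and let $\sH$ be its Hecke algebra over a field $k$, with arbitrary parameters. Then, on either side, $\injdim\sH$ equals the virtual cohomological dimension $\vcd_k\sW$. Every projective $\sH$-module has injective dimension at most $\vcd_k\sW$.
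\end{theo}

\section{Some algebra over a central subring}\label{sec:general}

Let $P$ be a nonzero commutative ring and $A$ a $P$-algebra which is free of finite positive rank as a $P$-module. A $P$-linear map $\theta:A\to P$ is a \emph{Frobenius form} if the pairing $(a,b)\mapsto\theta(ab)$ is perfect. For this it suffices to find a basis $(a_i)$ and a family $(a'_i)$, with the same index set, such that the matrix $(\theta(a_ia'_j))$ is invertible. Indeed, this matrix is the product of the Gram matrix of the basis with another square matrix. The \emph{Nakayama automorphism} of a Frobenius form is the $P$-algebra automorphism $\iota$ defined by $\theta(ab)=\theta(b\,\iota(a))$.

The \emph{grade} $j(\m)$ of an $A$-module $\m$ is the infimum of the $i$ with $\Ext^i_A(\m,A)\neq0$. A Gorenstein ring $A$ is \emph{Auslander-Gorenstein} if, for every finitely generated left or right module $\m$ and every $i$, all submodules of $\Ext^i_A(\m,A)$ have grade at least $i$. The following facts are standard (compare \cite{BGS} and \cite[\S5]{OS}).

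\begin{prop}\label{prop:transfer}
Suppose that $A$ has a Frobenius form $\theta$ whose Nakayama automorphism satisfies $\iota^2=\mathrm{id}$.
\begin{itemize}
\item[i.] For every left $A$-module $\m$ there are natural isomorphisms of right $A$-modules $\Ext^i_A(\m,A)\cong\Ext^i_P(\iota^*\m,P)$.
\item[ii.] On either side, $\injdim A=\injdim P$.
\item[iii.] If $P$ is Gorenstein, then $A$ is Auslander-Gorenstein. The grade of a nonzero finitely generated module is the height of its annihilator in $P$.
\end{itemize}
\end{prop}

\begin{proof}
The form $\theta$ is also a Frobenius form on $A^{\rm op}$, with the same $\iota$, so we may work with left modules.

i. The map $a\mapsto\theta(\,\cdot\,a)$ is an isomorphism of left $A$-modules $A\cong\Hom_P(A,P)$. Hence $f\mapsto\theta\circ f$ is a bijection $\Hom_A(\m,A)\to\Hom_P(\m,P)$. It has the stated equivariance, because $\theta(f(x)a)=\theta(f(\iota(a)x))$. Apply this to a projective resolution of $\m$ over $A$, which is also one over $P$.

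ii. Point i.\ gives $\injdim A\le\injdim P$. Conversely, for a $P$-module $M$ the group $\Ext^i_A(A\otimes_PM,A)=\Ext^i_P(M,A)$ contains $\Ext^i_P(M,P)$ as a direct summand.

iii. The ring $A$ is noetherian, hence Gorenstein by ii. By i., grades over $A$ and over $P$ agree. Since $P$ is Cohen-Macaulay, the grade of a finitely generated module is the height of its annihilator. Finally, $\Ext^i_P(\m,P)$ vanishes after localization at any prime $\mathfrak p$ of height less than $i$, because $\injdim P_{\mathfrak p}$ is the height of $\mathfrak p$ \cite[\S18]{Mat}. So all its submodules have grade at least $i$.
\end{proof}

\begin{lemm}\label{lemm:Koszul}
Let $Q$ be a polynomial ring in $n$ variables over a commutative ring $R$, with some of the variables inverted. Let $\m$ be a $Q$-module which is finitely generated projective over $R$. Then $\Ext^i_Q(\m,Q)=0$ for $i\ne n$, and $\Ext^n_Q(\m,Q)\cong\Hom_R(\m,R)$ naturally in $\m$.
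\end{lemm}

\begin{proof}
As $x$ runs over the variables, the elements $x\otimes1-1\otimes x$ form a regular sequence in $Q\otimes_RQ$ with quotient $Q$. The resulting Koszul resolution of $Q$ splits over either factor. Tensoring it with $\m$ shows that the Koszul complex of $Q\otimes_R\m$ is a projective resolution of $\m$. By self-duality of Koszul complexes, its $Q$-dual is the analogous resolution of $\Hom_R(\m,R)$, shifted by $n$.
\end{proof}

\section{Hecke algebras and their central elements}\label{sec:Hecke}

\subsection{Weyl groups}
We refer to \cite[\S3]{V1} for the facts in this paragraph. Fix a maximal split torus $\mathbf S$ whose apartment contains the alcove $C$ fixed by $I'$. Let $Z$ and $N_G$ be the centralizer and the normalizer of $\mathbf S$ in $G$. Let $Z_0$ be the parahoric subgroup of $Z$ and $Z_1$ its pro-$p$ Sylow subgroup. Put
\[
 \tW=N_G/Z_1,\quad W=N_G/Z_0,\quad \tL=Z/Z_1,\quad\Lambda=Z/Z_0,\quad T=Z_0/Z_1 .
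\]
The group $T$ is finite abelian, $\Lambda$ is finitely generated abelian, and $W_0=\tW/\tL$ is the finite Weyl group.

Taking a special vertex of $C$ as origin makes the semisimple apartment a real vector space $V$ of dimension $d$. There is a reduced root system $\Sigma\subset V^*$, with Weyl group $W_0$, such that the walls are the hyperplanes $\alpha=j$ for $\alpha\in\Sigma$ and $j\in\Z$. For a suitable positive system,
\[
 C=\{x\in V: 0<\alpha(x)<1\text{ for all }\alpha\in\Sigma^+\}.
\]
We write $\alpha_1,\dots,\alpha_d$ for the simple roots and $V^+$ for the open dominant chamber.

The group $\tW$ acts on $V$ through $W$ by affine maps which permute the walls. We let $\epsilon(w)=\pm1$ be the determinant of the linear part of $w$. The subgroup $\tL$ acts by translations through a homomorphism $\nu:\tL\to V$, and we abbreviate $\alpha(\nu(\lambda))\in\Z$ to $\alpha(\lambda)$.

We have $W=W_\aff\rtimes\Omega$. Here $W_\aff$ acts faithfully as the affine Weyl group of $\Sigma$, and the stabilizer $\Omega$ of $C$ is abelian. Write $[w]\in\Omega$ for the image of $w\in\tW$. The length $\ell(w)$ is the number of walls separating $C$ from $wC$. Let $\tO$ and $\tilde S_\aff$ be the preimages in $\tW$ of $\Omega$ and of the set of reflections in the walls of $C$.

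Everything below applies to $H'$ on replacing $\tW,\tL,T$ by $W,\Lambda,1$.

\subsection{The lattice $L$}
Fix a subgroup $L\subseteq\tL$ of finite index which is normal in $\tW$, central in $\tL$, and meets $T$ trivially. Unless otherwise stated, we take $L=X_*(\mathbf S)$, embedded by evaluation at the inverse of a prime element. For $H'$ one may also take $L=\Lambda$.

We write $L$ additively, and $e^\lambda$ denotes $\lambda\in L$ viewed in $\tW$. Conjugation defines an action of $W_0$ on $L$. If $\alpha(\lambda)=0$, then the commutator of $s_\alpha$ and $e^\lambda$ in $W$ lies in $W_\aff$ and acts trivially on $V$. It is therefore trivial, and $s_\alpha\lambda=\lambda$. Since stabilizers of points of $V$ in $W_0$ are generated by reflections, we get:
\begin{equation}\label{f:stab}
 \text{$\lambda\in L$ and $\nu(\lambda)\in V$ have the same stabilizer in $W_0$.}
\end{equation}
Consequently each orbit $W_0\lambda$ has exactly one element whose image lies in a given closed Weyl chamber. Moreover $L_0:=\ker(\nu|_L)$ is central in $\tW$ and has finite index in $\tO$. For $L=X_*(\mathbf S)$ we have $L_0\cong\Z^r$.

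\subsection{Relations}
We use the following results of Vign\'eras. By \cite[Thms.\ 2.1, 2.2]{V1}, the characteristic functions $\tau_w$ of the double cosets, for $w\in\tW$, form a basis of $H$, and they satisfy:
\begin{itemize}
\item[(H1)] $\tau_v\tau_w=\tau_{vw}$ whenever $\ell(vw)=\ell(v)+\ell(w)$.
\item[(H2)] For $s\in\tilde S_\aff$ we have $\tau_s^2=q_s\tau_{s^2}+c_s\tau_s$, with $q_s\in R$ and $c_s\in R[T]$.
\end{itemize}
Here $R[\tO]$ is identified with the span of the $\tau_\omega$ of length zero.

There is a second basis $(E(w))_{w\in\tW}$, defined over $\Z$ and attached to the choice of a Weyl chamber. It has the following properties.
\begin{itemize}
\item[(E1)] $E(w)-\tau_w$ is a combination of elements $\tau_v$ with $\ell(v)<\ell(w)$ and $[v]=[w]$ \cite[Cor.\ 5.26]{V1}.
\item[(E2)] The sums $\sum_{\lambda\in O}E(\lambda)$, where $O$ runs over the conjugacy classes of $\tW$ contained in $\tL$, form an $R$-basis of the center \cite[Thm.\ 1.2]{V2}.
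\end{itemize}
For $\lambda\in L$ the conjugacy class of $e^\lambda$ is $\{e^\mu:\mu\in W_0\lambda\}$. Hence:
\begin{itemize}
\item[(H3)] For each dominant $\lambda\in L$ there is a central element $z_\lambda$ such that $z_\lambda-\sum_{\mu\in W_0\lambda}\tau_{e^\mu}$ is a combination of elements $\tau_v$ with $\ell(v)<\ell(e^\lambda)$ and $[v]=[e^\lambda]$.
\end{itemize}

In Sections \ref{sec:boxes} and \ref{sec:form}, $\cH$ is any $R$-algebra with a basis $(\tau_w)_{w\in\tW}$ satisfying (H1)--(H3). By (H1) and (H2), $\cH$ is graded by $\Omega$, with $\tau_w$ of degree $[w]$. It is also filtered by $F_m\cH=\sum_{\ell(w)\le m}R\tau_w$. A bar denotes the principal symbol in $\gr\cH$. We have
\begin{equation}\label{f:nil}
 \bar\tau_v\bar\tau_w=\begin{cases}\bar\tau_{vw}&\text{if }\ell(vw)=\ell(v)+\ell(w),\\ 0&\text{otherwise,}\end{cases}
 \qquad\qquad \bar z_\lambda=\sum_{\mu\in W_0\lambda}\bar\tau_{e^\mu}.
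\end{equation}
Thus $\gr\cH$ again satisfies (H1)--(H3), with $q_s=c_s=0$.

\section{Alcoves and boxes}\label{sec:boxes}

\subsection{}
For $w\in\tW$ and $\alpha\in\Sigma^+$, let $n_\alpha(w)$ be the integer such that $n_\alpha(w)<\alpha<n_\alpha(w)+1$ on $wC$. Then
\begin{equation}\label{f:length}
 \ell(w)=\sum_{\alpha\in\Sigma^+}|n_\alpha(w)|,\qquad n_\alpha(e^\lambda w)=\alpha(\lambda)+n_\alpha(w)\quad(\lambda\in L).
\end{equation}
In particular, $\ell(\lambda):=\ell(e^\lambda)=\sum_{\alpha\in\Sigma^+}|\alpha(\lambda)|$ is $W_0$-invariant, and it is additive on each closed Weyl chamber.

Define $u(w)\in W_0$ by $wC\subseteq u(w)V^+$, and put
\[
 \Inv(w)=\{\alpha\in\Sigma^+:n_\alpha(w)<0\}.
\]
This is the set of positive roots which are negative on $u(w)V^+$. So $u(w)$ and $\Inv(w)$ determine each other.

\begin{lemm}\label{lemm:add}
Let $\lambda\in L$ and $w\in\tW$.
\begin{itemize}
\item[i.] If $\ell(e^\lambda w)=\ell(\lambda)+\ell(w)$, then $\Inv(w)\subseteq\Inv(e^\lambda w)$, and $\nu(\lambda)$ lies in the closure of $u(e^\lambda w)V^+$.
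\item[ii.] If $\nu(\lambda)$ lies in the closure of $u(w)V^+$, then $\ell(e^\lambda w)=\ell(\lambda)+\ell(w)$ and $u(e^\lambda w)=u(w)$.
\end{itemize}
\end{lemm}

\begin{proof}
By \eqref{f:length}, the lengths add if and only if $\alpha(\lambda)n_\alpha(w)\geq0$ for all $\alpha\in\Sigma^+$. In that case $n_\alpha(e^\lambda w)$ has the sign of $n_\alpha(w)$ whenever $n_\alpha(w)\ne0$, and the sign of $\alpha(\lambda)$ whenever $\alpha(\lambda)\neq0$. This proves i. In ii.\ we have $\alpha(\lambda)\le0$ for $\alpha\in\Inv(w)$ and $\alpha(\lambda)\geq0$ for the other positive roots. Both claims follow.
\end{proof}

\subsection{}
The group $\nu(L)$ has finite index in the coweight lattice of $\Sigma$. We may therefore fix $\lambda_1,\dots,\lambda_d\in L$ such that $m_i:=\alpha_i(\lambda_i)>0$ and $\alpha_j(\lambda_i)=0$ for $j\ne i$. Put
\[
 K=L_0\oplus\N\lambda_1\oplus\dots\oplus\N\lambda_d,\qquad\rho=\lambda_1+\dots+\lambda_d,\qquad N=\ell(\rho).
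\]
Write $z_i=z_{\lambda_i}$. For $\kappa=\xi+\sum k_i\lambda_i\in K$, with $\xi\in L_0$, put
\[
 z^\kappa=\tau_{e^\xi}z_1^{k_1}\cdots z_d^{k_d},\qquad \bar z^\kappa=\bar\tau_{e^\xi}\bar z_1^{k_1}\cdots\bar z_d^{k_d}.
\]
The $z^\kappa$ span a central subalgebra $P\subseteq\cH$, and the $\bar z^\kappa$ span a central subalgebra $\bar P\subseteq\gr\cH$.

Consider the open box and the set
\[
 \Pi=\{x\in V:0<\alpha_i(x)<m_i\text{ for all }i\},\qquad B=\{w\in\tW:wC\subseteq u(w)\Pi\}.
\]
The group $L_0$ acts freely on $B$. It has finitely many orbits, since $\Pi$ is bounded and $[\tO:L_0]$ is finite.

For $u\in W_0$ and $\kappa\in K$, the alcove $e^{u(\rho+\kappa)}C$ lies in $uV^+$. It lies in $u\Pi$ if and only if every $\alpha_i+\alpha_i(\kappa)$ is negative on $u^{-1}C$. Hence
\begin{equation}\label{f:top}
 e^{u(\rho+\kappa)}\in B\iff u=w_0\text{ and }\kappa\in L_0 .
\end{equation}
We fix a set $\cB$ of representatives of $B/L_0$ which contains $b_0:=e^{w_0\rho}$.

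\begin{prop}\label{prop:free}
The elements $\bar z^\kappa\bar\tau_b$, for $(\kappa,b)\in K\times\cB$, form an $R$-basis of $\gr\cH$. The elements $z^\kappa\tau_b$ with $\ell(\kappa)+\ell(b)\le m$ form an $R$-basis of $F_m\cH$.

In particular, $P=R[L_0][z_1,\dots,z_d]$ is a polynomial ring over $R[L_0]$, and $\gr P=\bar P$. The algebra $\cH$ is free over $P$ with basis $(\tau_b)_{b\in\cB}$, and $\gr\cH$ is free over $\bar P$ with basis $(\bar\tau_b)_{b\in\cB}$.
\end{prop}

\begin{proof}
Let $w\in\tW$ and $u=u(w)$. By \eqref{f:nil}, the product $\bar z_i\bar\tau_w$ is the sum of the $\bar\tau_{e^\mu w}$ over those $\mu\in W_0\lambda_i$ for which the lengths add.

By Lemma \ref{lemm:add}.ii, the element $\mu=u\lambda_i$ occurs, and it leaves $\Inv(w)$ unchanged. By Lemma \ref{lemm:add}.i, every $\mu$ which occurs satisfies $\Inv(e^\mu w)\supseteq\Inv(w)$. If equality holds, then $\nu(\mu)$ lies in the closure of $uV^+$, so $\mu=u\lambda_i$. Iterating, we obtain for all $\kappa\in K$
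\begin{equation}\label{f:leading}
 \bar z^\kappa\bar\tau_w\in\bar\tau_{e^{u(w)\kappa}w}+\sum_{w'}R\,\bar\tau_{w'} ,
\end{equation}
where $w'$ runs over the elements of length $\ell(\kappa)+\ell(w)$ with $\Inv(w')\supsetneq\Inv(w)$. The leading element $e^{u(w)\kappa}w$ has the same length as these, and its inversion set is $\Inv(w)$.

Each alcove of $uV^+$ lies in exactly one translate of $u\Pi$ by an element of $\sum_i\N\,\nu(u\lambda_i)$. Therefore
\[
 K\times\cB\longrightarrow\tW,\qquad(\kappa,b)\longmapsto e^{u(b)\kappa}b
\]
is a bijection. By \eqref{f:leading}, the endomorphism of $\gr\cH$ which sends $\bar\tau_{e^{u(b)\kappa}b}$ to $\bar z^\kappa\bar\tau_b$ is the identity plus a map which strictly enlarges inversion sets. As $\Sigma^+$ is finite, that map is nilpotent. This proves the first assertion. The second follows by induction on $m$, and the rest is immediate.
\end{proof}

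\begin{exam}
Let $L'$ be the group generated by $K$. The $b\in\cB$ with $u(b)=u$ represent the cosets of $uL'$ in $\tW$. So the rank of $\cH$ over $P$ is $|W_0|^2\,[\tL:L']$.

Let $q$ be the size of the residue field. For ${\rm GL}_n$, with the obvious $\lambda_i$, the rank of $H$ is $(n!)^2(q-1)^n$. For ${\rm SL}_2$ it is $4(q-1)$, and the two boxes consist of the alcoves $C$, $s_0C$, $s_1C$, $s_1s_0C$. In characteristic $p$, freeness for ${\rm SL}_2$ was observed in \cite{OS2}.
\end{exam}

\section{The Frobenius form}\label{sec:form}

\subsection{The graded algebra}
Define an $R$-linear map $\bar\theta:\gr\cH\to\bar P$, homogeneous of degree $-N$, by
\begin{equation}\label{f:thetabar}
 \bar\theta(\bar\tau_w)=\begin{cases}\epsilon(u)\,\bar z^\kappa&\text{if $w=e^{u(\rho+\kappa)}$ with $u\in W_0$ and $\kappa\in K$},\\0&\text{otherwise.}\end{cases}
\end{equation}
The pair $(u,\kappa)$ is determined by $w$, because $\rho+\kappa$ is dominant and regular.

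\begin{lemm}\phantomsection\label{lemm:thetabar}
\begin{itemize}
\item[i.] The map $\bar\theta$ is $\bar P$-linear.
\item[ii.] For all $v,w\in\tW$ we have $\bar\theta(\bar\tau_v\bar\tau_w)=\epsilon(v)\,\bar\theta(\bar\tau_w\bar\tau_v)$.
\end{itemize}
\end{lemm}

\begin{proof}
i. Linearity over $R[L_0]$ is clear. We must show that $\bar\theta(\bar z_i\bar\tau_w)=\bar z_i\bar\theta(\bar\tau_w)$.

Suppose that $\mu\in W_0\lambda_i$ contributes to the left hand side. Then $e^\mu w=e^{u(\rho+\kappa)}$ for some $u$ and $\kappa$, and the lengths add. Lemma \ref{lemm:add}.i forces $\mu=u\lambda_i$. Hence $w=e^{u\eta}$ with $\eta\in\rho-\lambda_i+K$. If $w$ is not of this form, both sides vanish.

Suppose now that $w=e^{u\eta}$ with $\eta\in\rho-\lambda_i+K$. Since $\eta$ is dominant, it is determined by $w$. The contributing terms are the $\mu=u'\lambda_i$ with $u'\eta=u\eta$, and distinct $u'$ give distinct $\mu$. Thus
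\[
 \bar\theta(\bar z_i\bar\tau_w)=\sum_{u'\eta=u\eta}\epsilon(u')\,\bar z^{\eta+\lambda_i-\rho}.
\]
If $\eta\in\rho+K$, then $u'=u$ is the only term, and it equals $\bar z_i\bar\theta(\bar\tau_w)$. Otherwise $\alpha_i$ is the only simple root vanishing on $\eta$. By \eqref{f:stab} there are then two terms, $u'=u$ and $u'=us_{\alpha_i}$, and they cancel. In this case $\bar\theta(\bar\tau_w)=0$ as well.

ii. Suppose that the left hand side is nonzero. Then $vw=e^{u(\rho+\kappa)}$ for some $u$ and $\kappa$, and this element has length $\ell(v)+\ell(w)$. If $u_1\in W_0$ is the linear part of $v$, then
\[
 wv=v^{-1}(vw)v=e^{u_1^{-1}u(\rho+\kappa)} .
\]
This element has the same length, so $\bar\theta(\bar\tau_w\bar\tau_v)=\epsilon(v)\epsilon(u)\bar z^\kappa$, as required. If the right hand side is nonzero, exchange $v$ and $w$, and note that $\epsilon(v)=\epsilon(w)$ because $wv$ is a translation.
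\end{proof}

For $b\in\cB$ put $b^\vee=b^{-1}e^{u(b)\rho}$.

\begin{lemm}\label{lemm:Gram}
Let $b,b'\in\cB$.
\begin{itemize}
\item[i.] We have $\ell(b)+\ell(b^\vee)=N$ and $\bar\theta(\bar\tau_b\bar\tau_{b^\vee})=\epsilon(u(b))$.
\item[ii.] Suppose that $b'\ne b$, $\ell(b')\le\ell(b)$ and $\bar\theta(\bar\tau_{b'}\bar\tau_{b^\vee})\neq0$. Then $\ell(b')=\ell(b)$ and $\Inv(b')\subsetneq\Inv(b)$.
\end{itemize}
\end{lemm}

\begin{proof}
Put $u=u(b)$ and $x=(b^\vee)^{-1}=e^{-u\rho}b$, so that $\ell(x)=\ell(b^\vee)$. Since $\Pi-\nu(\rho)=-\Pi$, the alcove $xC$ lies in $-uV^+$. Hence
\begin{equation}\label{f:complement}
 \Inv(x)=\Sigma^+\setminus\Inv(b).
\end{equation}

i. For each $\alpha\in\Sigma^+$, exactly one of $n_\alpha(b)$ and $n_\alpha(x)$ is negative, and their difference is $\alpha(u\rho)$. So $|n_\alpha(b)|+|n_\alpha(x)|=|\alpha(u\rho)|$. Summing over $\alpha$ gives the first claim. Then $\bar\tau_b\bar\tau_{b^\vee}=\bar\tau_{e^{u\rho}}$, which gives the second.

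ii. We have $b'b^\vee=e^{u'(\rho+\kappa)}$ for some $u'\in W_0$ and $\kappa\in K$, with
\[
 N+\ell(\kappa)=\ell(b')+\ell(b^\vee)\le N .
\]
So $\ell(b')=\ell(b)$ and $\kappa\in L_0$. From $b'=e^{u'\rho+\kappa}x$ we get
\begin{equation}\label{f:diff}
 n_\alpha(b')-n_\alpha(x)=\alpha(u'\rho)\qquad\text{for all }\alpha\in\Sigma^+ .
\end{equation}
Since $\ell(b')+\ell(x)=\ell(u'\rho)$, the inequality $|n_\alpha(b')|+|n_\alpha(x)|\geq|\alpha(u'\rho)|$ is an equality for every $\alpha$. Thus $n_\alpha(b')$ and $n_\alpha(x)$ are never both negative. By \eqref{f:complement}, this means that $\Inv(b')\subseteq\Inv(b)$.

Suppose that $\Inv(b')=\Inv(b)$. Then \eqref{f:complement} and \eqref{f:diff} show that $\alpha(u'\rho)<0$ exactly for $\alpha\in\Inv(b)$. Hence $u'=u$ and $b'=e^\kappa b$. As $\cB$ represents $B/L_0$, this gives $b'=b$, a contradiction.
\end{proof}

\subsection{The filtered algebra}
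Using Proposition \ref{prop:free}, define a $P$-linear map $\theta:\cH\to P$ by
\[
 \theta\Big(\sum_{b\in\cB}p_b\tau_b\Big)=\epsilon(w_0)\,p_{b_0}\qquad(p_b\in P).
\]
Since $\ell(b_0)=N$, the same proposition gives $\theta(F_m\cH)\subseteq F_{m-N}P$. The induced map $\gr\cH\to\bar P$ is $\bar P$-linear, and by \eqref{f:top} it agrees with $\bar\theta$ on the basis $(\bar\tau_b)$. By Lemma \ref{lemm:thetabar}.i, it is therefore equal to $\bar\theta$.

\begin{prop}\label{prop:Frobenius}
The map $\theta$ is a Frobenius form on $\cH$ over $P$, and $\bar\theta$ is a Frobenius form on $\gr\cH$ over $\bar P$.
\end{prop}

\begin{proof}
Choose a total order on $\cB$ by increasing length and, among elements of equal length, by decreasing size of the inversion set. By Lemma \ref{lemm:Gram}, $\bar\theta(\bar\tau_{b'}\bar\tau_{b^\vee})$ is zero when $b'$ precedes $b$ and is $\pm1$ when $b'=b$. So the matrix with these entries is invertible.

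If $\ell(b')<\ell(b)$, then $\theta(\tau_{b'}\tau_{b^\vee})\in F_{-1}P=0$. If $\ell(b')=\ell(b)$, then $\theta(\tau_{b'}\tau_{b^\vee})$ lies in $F_0P=\gr_0P$ and equals $\bar\theta(\bar\tau_{b'}\bar\tau_{b^\vee})$. So the matrix $(\theta(\tau_{b'}\tau_{b^\vee}))$ is also triangular, with $\pm1$ on the diagonal.
\end{proof}

\subsection{The Nakayama automorphism}

\begin{prop}\label{prop:Nakayama}
Suppose that $2$ is not a zero divisor in $R$. Then the Nakayama automorphism $\iota$ of $\theta$ is given by \eqref{f:iota} for $\omega\in\tO$ and $s\in\tilde S_\aff$. In particular, $\iota^2=\mathrm{id}$.
\end{prop}

\begin{proof}
We first show that, for every $v\in\tW$,
\begin{equation}\label{f:iotagr}
 y:=\iota(\tau_v)-\epsilon(v)\tau_v\in F_{\ell(v)-1}\cH .
\end{equation}
By Lemma \ref{lemm:thetabar}.ii, we have for every $w\in\tW$
\[
 \theta(\tau_wy)=\theta(\tau_v\tau_w)-\epsilon(v)\theta(\tau_w\tau_v)\in F_{\ell(v)+\ell(w)-N-1}P .
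\]
If $y$ had filtration degree at least $\ell(v)$, its nonzero symbol would satisfy $\bar\theta(\bar\tau_w\bar y)=0$ for all $w$. This contradicts Proposition \ref{prop:Frobenius}, so \eqref{f:iotagr} holds.

In particular, $\iota(\tau_\omega)=\epsilon(\omega)\tau_\omega$ for $\omega\in\tO$, so $\iota$ fixes $R[T]$. For $s\in\tilde S_\aff$ we get $\iota(\tau_s)=a-\tau_s$ with $a\in R[\tO]$.

Next we use the grading by $\Omega$. By (H3), the $z_i$ are homogeneous, and so are the basis elements $\tau_b$. Hence $\theta$ is homogeneous of degree $[b_0]^{-1}$. Let $h\in\cH$ be homogeneous, and compare degrees in $\theta(h\,\iota(\tau_s))=\theta(\tau_sh)$. We find that $\theta(ha')=0$ for every component $a'$ of $\iota(\tau_s)$ of nontrivial degree. So these components vanish, and $a\in R[T]$.

For $t\in T$ write ${}^st=sts^{-1}$. Applying $\iota$ to $\tau_s\tau_t=\tau_{{}^st}\tau_s$ gives $a\,t={}^st\,a$ in the commutative ring $R[T]$. So $a$ is invariant under multiplication by ${}^st\,t^{-1}$, and the coefficients of $t$ and ${}^st$ in $a$ are equal. This holds for all $t$, so $a$ commutes with $\tau_s$.

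Finally, apply $\iota$ to (H2) and reduce modulo $F_0\cH$. We obtain $(c_s-2a)\tau_s\equiv-c_s\tau_s$. Hence $2(c_s-a)=0$, and $a=c_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $L=X_*(\mathbf S)$, so that $R[L_0]$ is a Laurent polynomial ring in $r$ variables. Each of the four algebras satisfies (H1)--(H3). For $R=\Z$ the theorem is the combination of Propositions \ref{prop:free}, \ref{prop:Frobenius} and \ref{prop:Nakayama}. The general case follows by base change from $\Z$.
\end{proof}

\begin{rema}
The values of the parameters $q_s$ and $c_s$ played no role. So the proof also applies to the generic algebras of \cite{V1,V2}, with the $q_s$ taken to be indeterminates, and to all their specializations.
\end{rema}

\section{Injective dimension and duality}\label{sec:duality}

\begin{proof}[Proof of Theorem \ref{B}]
Put $n=d+r$. By Theorem \ref{A}, Proposition \ref{prop:transfer} applies to $P\subseteq\cH$.

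i. The algebra $\cH$ is finite over the noetherian ring $P$, so it is noetherian. The self-injective dimension of a commutative noetherian ring is its Krull dimension if all its local rings are Gorenstein, and is infinite otherwise. The local rings of $P$ are Gorenstein if and only if those of $R$ are, and $\dim P=\dim R+n$ \cite[\S\S15, 18, 23]{Mat}. So $\injdim P=\injdim R+n$. Now use Proposition \ref{prop:transfer}.ii.

ii. The equivalence follows from i.\ and Proposition \ref{prop:transfer}.iii. Let $R$ be a field and let $\mathfrak a$ be the annihilator of $\m$ in $P$. Since $\cH$ is finite over $P$, we have $\GKdim\m=\dim P/\mathfrak a$. This is $n$ minus the height of $\mathfrak a$, that is, $n-j(\m)$.

iii. Combine Proposition \ref{prop:transfer}.i with Lemma \ref{lemm:Koszul}. The isomorphism of that lemma is natural, so it commutes with the action of $\cH$.

iv. The algebra $\cH^e$ is free over $Q=P\otimes_RP$. It has the Frobenius form $\theta\otimes\theta$, with Nakayama automorphism $\iota_C\otimes\iota_C$. The twist of the bimodule $\cH$ by this automorphism is isomorphic to $\cH$, via $\iota_C$. Hence
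\[
 \Ext^i_{\cH^e}(\cH,\cH^e)\cong\Ext^i_Q(\cH,Q).
\]
Apply Lemma \ref{lemm:Koszul} with base ring $P$. The right hand side vanishes for $i\neq n$, and is $\Hom_P(\cH,P)$ for $i=n$. Finally, $a\mapsto\theta(\,\cdot\,a)$ identifies $\Hom_P(\cH,P)$ with the stated bimodule, because $\theta(hxa)=\theta(xa\,\iota_C(h))$.
\end{proof}

\begin{rema}
Let $R$ be a field. Points i.\ and iv.\ say that $\cH$, twisted by $\iota_C$ and shifted by $d+r$, is the rigid dualizing complex of $\cH$ in the sense of \cite{VdB}. This extends the computation of \cite{CO1} to the pro-$p$ algebra and to nonsplit groups. Point i.\ also shows that the global dimension of $\cH$ is either infinite or exactly $d+r$.
\end{rema}

\section{The center of the Iwahori-Hecke algebra}\label{sec:center}

In this section we work with $H'$ and take $L=\Lambda$. Put $X=\nu(\Lambda)$, and let $\Lambda^+$ and $X^+$ be the monoids of dominant elements. The monoid $X^+$ spans a cone with $d$ edges. So it is free if and only if it is generated by $d$ elements, and these are then positive multiples of the fundamental coweights. By (E2), the center $\cZ$ of $H'$ has the basis
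\[
 z_\lambda=\sum_{\mu\in W_0\lambda}E(e^\mu)\qquad(\lambda\in\Lambda^+).
\]

We need one more property of the basis $(E(w))$. Put $q_w=[I'wI':I']$, which is a power of $p$. By \cite[Thm.\ 5.25]{V1}, we have for $\lambda\in\Lambda$ and $w\in W$
\begin{equation}\label{f:product}
 E(e^\lambda)E(w)=\big(q_{e^\lambda}\,q_w/q_{e^\lambda w}\big)^{1/2}E(e^\lambda w).
\end{equation}
The coefficient is a nonnegative integral power of $p$, and it equals $1$ exactly when the lengths add. Moreover, $q_{e^\lambda}$ is constant on $W_0$-orbits \cite[\S\S4--5]{V1}.

\begin{proof}[Proof of Theorem \ref{C}]
a.$\Rightarrow$b. Choose the $\lambda_i$ to be lifts of the free generators of $X^+$. Then $K=\Lambda^+$. We claim that $P=\cZ$.

The symbols $\bar z_\lambda$ form a basis of $\gr\cZ$. For $\kappa\in K$, the coefficient of $\bar z_\lambda$ in $\bar z^\kappa$ is the coefficient of $\bar\tau_{e^\lambda}$. Since $\Inv(e^\lambda)=\emptyset$, formula \eqref{f:leading} with $w=1$ shows that it is $1$ for $\lambda=\kappa$ and $0$ otherwise. So $\bar z^\kappa=\bar z_\kappa$. Hence $\gr P=\gr\cZ$, and $P=\cZ$.

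Now apply Propositions \ref{prop:free} and \ref{prop:Frobenius}. The Nakayama automorphism is given by Proposition \ref{prop:Nakayama} and base change from $\Z$.

b.$\Rightarrow$c. This is clear.

c.$\Rightarrow$a. We may assume that $R=k$ is algebraically closed. By \eqref{f:product}, the $E(e^\lambda)$ span a commutative subalgebra $\cA\supseteq\cZ$. The $E(w)$ with $w\notin\Lambda$ span a complementary left $\cA$-submodule. So $\cA$ is projective over $\cZ$.

The central subgroup $L_0$ permutes the given bases of $\cA$ and $\cZ$ freely, by \eqref{f:stab}. Divide both algebras by the augmentation ideal of $k[L_0]$. We obtain an algebra $\cA_1$ with basis $(E(x))_{x\in X}$. It is projective over its subalgebra $\cZ_1$ spanned by the orbit sums. We deduce that $k[X]$ is projective over $k[X]^{W_0}$, as follows.
\begin{itemize}
\item[--] Suppose that $p\neq0$ in $k$. Fix a square root of $p$ and rescale $E(x)$ by $q_x^{-1/2}$. This identifies $\cZ_1\subseteq\cA_1$ with $k[X]^{W_0}\subseteq k[X]$.
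\item[--] Suppose that $p=0$ in $k$. Then \eqref{f:product} identifies $\cZ_1\subseteq\cA_1$ with the graded rings of $k[X]^{W_0}\subseteq k[X]$ for the length filtration. The degree zero part of $\cZ_1$ is $k$, so the projective graded module $\cA_1$ has a homogeneous basis. Any lift of it is a basis of $k[X]$ over $k[X]^{W_0}$.
\end{itemize}
Thus the regular ring $k[X]$ is faithfully flat over $k[X]^{W_0}$. Hence $k[X]^{W_0}$ is regular \cite[Thm.\ 23.7]{Mat}.

The rest is the classical argument for invariants of Weyl groups (compare \cite{St} and \cite{CO2}). Let $Q^\vee\subseteq X\subseteq Y$ be the coroot and coweight lattices of $\Sigma$. By \cite[VI.3.4, Thm.\ 1]{Bou}, sending each fundamental coweight to its orbit sum defines an isomorphism $k[Y^+]\cong k[Y]^{W_0}$. It respects the gradings by $Y/Q^\vee$, so it restricts to $k[X^+]\cong k[X]^{W_0}$.

The nonzero elements of $X^+$ span a maximal ideal of height $d$ in $k[X^+]$. Its cotangent space has the indecomposable elements of $X^+$ as a basis. By regularity there are $d$ of them, so $X^+$ is free.
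\end{proof}

\begin{coro}\label{coro:center}
Let $R$ be a field in which $|T|$ is invertible, for example a field of characteristic $0$ or $p$. If $X^+$ is not free, then $H$ is not projective over its center. In particular, the ring $P$ in Theorem \ref{A} cannot be replaced by the center when $\mathbf G={\rm SL}_n$ with $n\geq3$.
\end{coro}

\begin{proof}
The central idempotent $|T|^{-1}\sum_{t\in T}\tau_t$ exhibits $H'$ as a direct factor of $H$, so Theorem \ref{C} applies. For ${\rm SL}_n$, the lattice $X=Q^\vee$ has index $n$ in $Y$. The multiples of the fundamental coweights which lie in $X$ span a lattice of index $\prod_{0<i<n}n/\gcd(i,n)$ in $Y$. For $n\geq3$ this is at least $n^2$, so they do not generate $X$.
\end{proof}

\section{Hecke algebras of Coxeter groups}\label{sec:Coxeter}

Let $(\sW,\sS)$ be a Coxeter system with $\sS$ finite, and let $k$ be a field. For $s\in\sS$ fix $a_s,b_s\in k$ depending only on the conjugacy class of $s$. Let $\sH$ be the $k$-algebra with basis $(\tau_w)_{w\in\sW}$, the braid relations (H1), and the quadratic relations $(\tau_s-a_s)(\tau_s-b_s)=0$ \cite[IV, \S2, Ex.\ 23]{Bou}. It has a character $\chi:\tau_s\mapsto a_s$.

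The number $\vcd_k\sW$ is the cohomological dimension over $k$ of a torsion free subgroup of finite index. Since such a subgroup is of type FP, we have
\[
 \vcd_k\sW=\max\{i:H^i(\sW,k[\sW])\ne0\}
\]
(see \cite[Ch.\ 8]{Da}). For $\sW=W_\aff$ this number is $d$.

We follow the strategy of \cite{OS}, which is to resolve a module by modules induced from finite dimensional Frobenius subalgebras. The apartment is replaced by a shortest resolution over the poset of finite standard parabolic subgroups, in the spirit of Bestvina \cite{Be}. The decomposition by descent sets in Lemma \ref{lemm:descent} is modelled on \cite{DDJO}.

\subsection{}
Let $\cS$ be the poset of subsets $J\subseteq\sS$ which generate a finite group $\sW_J$, and let $w_J$ be the longest element of $\sW_J$. The left and right descent sets $D_L(w)$ and $D_R(w)$ of any $w\in\sW$ belong to $\cS$ \cite[Lemma 4.7.2]{Da}.

For $J\in\cS$, the $\tau_w$ with $w\in\sW_J$ span a subalgebra $\sH_J$. The algebra $\sH$ is free over $\sH_J$ on both sides, with bases indexed by minimal coset representatives. For $v,w\in\sW_J$ with $\ell(v)\le\ell(w)$, the coefficient of $\tau_{w_J}$ in $\tau_v\tau_{w^{-1}w_J}$ is $1$ if $v=w$ and $0$ otherwise. So the coefficient of $\tau_{w_J}$ is a Frobenius form on $\sH_J$. In particular, projective $\sH_J$-modules are injective.

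Contravariant functors from $\cS$ to $k$-vector spaces are the modules over an incidence algebra, which has finite global dimension. The indecomposable projectives are the $\cP_J$, where $\cP_J(J')=k$ for $J'\subseteq J$ and $\cP_J(J')=0$ otherwise. For a contravariant functor $\cF$ and a covariant functor $\cG$ we have
\[
 \Hom(\cP_J,\cF)=\cF(J),\qquad\cP_J\otimes_\cS\cG=\cG(J).
\]
Let $C_\bullet\to\underline k$ be a minimal projective resolution of the constant functor, and let $e$ be its length. Each $C_i$ is a finite direct sum of functors $\cP_J$.

\begin{lemm}\label{lemm:resolution}
For a left $\sH$-module $\m$, let $\cG$ be the covariant functor $J\mapsto\sH\otimes_{\sH_J}\m$. Then $C_\bullet\otimes_\cS\cG$ is a resolution of $\m$.
\end{lemm}

\begin{proof}
For $D\in\cS$, define a covariant functor by $\cG_D(J)=k$ if $J\cap D=\emptyset$ and $\cG_D(J)=0$ otherwise. We claim that $\Tor^\cS_*(\underline k,\cG_D)=0$ if $D\ne\emptyset$.

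For $D'\subseteq D$, let $\cQ_{D'}$ be the projective covariant functor with value $k$ on the sets containing $D'$, and $0$ elsewhere. With the simplicial differentials, the terms $\bigoplus_{|D'|=i}\cQ_{D'}$ form a projective resolution of $\cG_D$. Indeed, the value of this complex at $J$ is the augmented chain complex of the simplex on $J\cap D$. Tensoring with $\underline k$ gives the augmented chain complex of the simplex on $D$, which is exact. This proves the claim.

Now $\cG(J)=\bigoplus\tau_w\otimes\m$, where $w$ runs over the elements with $D_R(w)\cap J=\emptyset$. Filter $\cG$ by $\ell(w)$. If $s\in D_R(w)\cap J$, then $\tau_w\otimes x=\tau_{ws}\otimes\tau_sx$ in $\cG(J)$, and this lies in a lower step of the filtration. So the filtration is by subfunctors, and
\[
 \gr\cG\cong\bigoplus_{w\in\sW}\cG_{D_R(w)}\otimes_k\m .
\]
By the claim, $C_\bullet\otimes_\cS\cG$ has the same homology as $C_\bullet\otimes_\cS F_0\cG$. The functor $F_0\cG=\cQ_\emptyset\otimes_k\m$ is projective, so this homology is $\m$, placed in degree $0$. The identification is induced by the $\sH$-linear multiplication maps $\cG(J)\to\m$.
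\end{proof}

\begin{lemm}\label{lemm:descent}
The contravariant functor $\cF:J\mapsto\Hom_{\sH_J}(\chi,\sH)$ is isomorphic to $\bigoplus_{w\in\sW}\cP_{D_L(w)}$.
\end{lemm}

\begin{proof}
We view $\cF(J)$ as the subspace $\{h\in\sH:\tau_sh=a_sh\text{ for all }s\in J\}$, so that the transition maps are inclusions. By the Frobenius property, $\cF(J)\cap\sH_J$ is spanned by a single element $e_J$ whose coefficient at $\tau_{w_J}$ is $1$. So $\cF(J)$ has the basis $e_J\tau_x$, where $x$ runs over the minimal representatives of $\sW_J\backslash\sW$. The leading terms $\tau_{w_Jx}$ of these vectors are exactly the $\tau_w$ with $J\subseteq D_L(w)$.

For $w\in\sW$ write $D=D_L(w)$ and $w=w_Dx$, and put $f_w=e_D\tau_x$. This element has leading term $\tau_w$, and it lies in $\cF(J)$ for all $J\subseteq D$. By induction on the length, the $f_w$ with $J\subseteq D_L(w)$ form a basis of $\cF(J)$. This is the assertion.
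\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{D}]
The anti-automorphism $\tau_w\mapsto\tau_{w^{-1}}$ reduces us to left modules. Let $\mathfrak p$ be a projective $\sH$-module. It is projective, hence injective, over each $\sH_J$. Therefore, for any $\m$ and any $i>0$,
\[
 \Ext^i_\sH(\sH\otimes_{\sH_J}\m,\mathfrak p)=\Ext^i_{\sH_J}(\m,\mathfrak p)=0 .
\]
So the resolution of Lemma \ref{lemm:resolution} computes $\Ext_\sH^*(\m,\mathfrak p)$, and
\[
 \Ext^i_\sH(\m,\mathfrak p)\cong\Ext^i_\cS\big(\underline k,\ J\mapsto\Hom_{\sH_J}(\m,\mathfrak p)\big).
\]
This vanishes for $i>e$. Thus $\mathfrak p$ has injective dimension at most $e$.

For $\m=\chi$ and $\mathfrak p=\sH$, Lemma \ref{lemm:descent} gives
\begin{equation}\label{f:ext}
 \Ext^i_\sH(\chi,\sH)\cong\bigoplus_{w\in\sW}\Ext^i_\cS(\underline k,\cP_{D_L(w)}).
\end{equation}
The functor $\Ext^e_\cS(\underline k,-)$ is nonzero and right exact, so it is nonzero on some $\cP_J$. Since $J=D_L(w_J)$, the group \eqref{f:ext} is nonzero for $i=e$. Hence $\injdim\sH=e$.

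Finally, the right hand side of \eqref{f:ext} does not depend on the parameters. For $a_s=1$ and $b_s=-1$, the left hand side is $H^i(\sW,k[\sW])$. So $e=\vcd_k\sW$.
\end{proof}

\end{document}
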